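\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Rogue curves of arbitrary shape in the Davey--Stewartson I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which shapes rogue curves of the Davey--Stewartson I equation can take. For large internal parameters, their crests are known to follow stretched root curves of certain polynomials in two real variables. We prove that every finite system of disjoint smooth closed curves, nested in any way, can be approximated in $C^1$ by such a root curve, with no other component in any prescribed bounded window. We also show that $C^1$ is optimal, and we find the only obstruction to smoother approximation: for $m\ge2$, approximation in $C^m$ is possible if and only if the curvature equals one wherever the curve reverses its horizontal direction. The approximating rogue waves can always be taken spatially bounded. In addition, we prove that a root curve is never empty, which answers a question of B.~Yang and J.~Yang.
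\end{abstract}
\maketitle

\section{Introduction}

The Davey--Stewartson equations describe two-dimensional wave packets on water of finite depth \cite{BR,DS}. For shallow water and strong surface tension they reduce to the integrable DSI equation. Ohta and Yang \cite{OY} derived its rational rogue waves, the simplest of which have straight or parabolic crests.

Much richer crests were discovered by B.~Yang and J.~Yang \cite{YY1}, who named them rogue curves. They showed that, when one internal parameter is real and large, the crest follows the root curve of a double-real-variable polynomial, except near certain exceptional points. Their examples include a ring, a double ring, and a heart crossed by a line. In Ref.~\cite{YY2} they allowed several large parameters, found a class of order-index vectors that give spatially bounded rogue waves, and obtained asymptotics that remain valid at the left and right edges of the crest. Large-time behavior was studied in Ref.~\cite{YZY}. These works start from a given solution and predict its crest. They do not say which crests can occur, and Ref.~\cite{YY2} leaves open whether the root curve can be empty.

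In this paper we characterize the possible shapes. Within the solution family of Refs.~\cite{YY1,YY2}, the root curve can approximate any system of closed curves together with its tangent directions. Curvature and higher derivatives can be prescribed as well, subject to one explicit condition, which is necessary and sufficient. We also show that the root curve is never empty.

The proof regards the branches of the desired curve as Calogero--Moser particles and steers them by an external field. We then represent this motion by a Fredholm determinant and approximate its kernel by polynomials. The link between zeros of Kadomtsev--Petviashvili (KP) tau functions and Calogero--Moser particles is due to Krichever \cite{K78}, and we use his residue calculation from Ref.~\cite{K05}. The kernel construction adapts the Gelfand--Levitan and dressing methods \cite{GL,ZS,Colton,PS} to potentials with colliding poles. Prescribing a zero set through a local solution and an approximation theorem is a strategy developed for linear elliptic equations by Enciso and Peralta-Salas \cite{EP}.

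\section{Preliminaries}

We write the DSI equation as
\begin{equation}\label{DS}
\ii A_t=A_{xx}+A_{yy}+(|A|^2-2Q)A,\qquad Q_{xx}-Q_{yy}=(|A|^2)_{xx}.
\end{equation}
The opposite sign of nonlinearity reduces to this one by a change of variables \cite{YY1}. Schur polynomials are defined by $\sum_{n\ge0}S_n(\boldsymbol x)\epsilon^n=\exp(\sum_{r\ge1}x_r\epsilon^r)$, with $S_n=0$ for $n<0$. We use the following solutions, which are the case $p=1$ of Lemma~1 in Ref.~\cite{YY1}.

\begin{quote}
\textbf{Lemma 1} \cite{OY,YY1}. Let $\Lambda=(n_1,\dots,n_N)$ be a vector of integers with $0\le n_1<\dots<n_N$. Equation (\ref{DS}) has the solution $A_\Lambda=\sqrt2\,\tau_1/\tau_0$, $Q_\Lambda=1-2(\log\tau_0)_{xx}$, where
\begin{equation}\label{tau}
\tau_k=\det_{1\le i,j\le N}\Big(\sum_{\nu\ge0}4^{-\nu}S_{n_i-\nu}[\boldsymbol x^+(k)+\nu\boldsymbol\sigma]\,S_{n_j-\nu}[\boldsymbol x^-(k)+\nu\boldsymbol\sigma]\Big),
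\end{equation}
\[
x_r^+(k)=\frac{y-2^r\ii t}{r!}+k\delta_{r,1}+a_r\quad(r\text{ odd}),\qquad
x_r^+(k)=\frac{x}{r!}+a_r\quad(r\text{ even}).
\]
Here $\boldsymbol x^-(k)=[\boldsymbol x^+(-k)]^*$, the $a_r$ are free constants, and $\sum_r\sigma_r\epsilon^r=\log[(2/\epsilon)\tanh(\epsilon/2)]$.
\end{quote}

As in Ref.~\cite{YY2}, we take real constants $\kappa_r$ and a large number $R$, and put
\begin{equation}\label{scale}
a_1=a_2=0,\qquad a_r=\kappa_rR^r\ \ (r\ge3),\qquad x=2R^2z_1,\qquad y=Rz_2 .
\end{equation}
All shapes below are described in the stretched coordinates $(z_1,z_2)$.

\section{Rogue curves of prescribed shape}

\subsection{Double-real-variable polynomials and their root curves}

Let $\cS_n=S_n(z_2,z_1,\kappa_3,\kappa_4,\dots)$ and
\begin{equation}\label{P}
\cP_\Lambda(z_1,z_2)=\det_{1\le i,j\le N}(\cS_{n_i-j+1})=\Wr(\cS_{n_1},\dots,\cS_{n_N}),
\end{equation}
where $\Wr$ is the Wronskian in $z_2$. The real zero set of $\cP_\Lambda$ is its \emph{root curve}. A point of it is \emph{exceptional} if $\partial\cP_\Lambda/\partial z_2=0$ there.

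We call $\Lambda$ \emph{paired} if it consists of pairs $(2n,2n+1)$ with $n\ge1$. By Theorem~1 of Ref.~\cite{YY2}, a paired $\Lambda$ gives a spatially bounded rogue wave, provided that the root curve is neither empty nor a set of isolated points.

Root curves obey the following constraint, which is an instance of a Pl\"ucker relation. The $z_2$ direction is called vertical, and curvature is unsigned.

\begin{quote}
\textbf{Lemma 2.} At every exceptional point, $\partial\cP_\Lambda/\partial z_1=\pm\,\partial^2\cP_\Lambda/\partial z_2^2$. Hence, at a point where $\nabla\cP_\Lambda\ne0$ and the root curve has a vertical tangent, its curvature is $1$.
\end{quote}

\subsection{Characterization of the possible shapes}

A \emph{curve system} $\Gamma$ is a nonempty finite union of disjoint, smoothly embedded closed curves in the $(z_1,z_2)$ plane. A \emph{window} is a closed coordinate rectangle $B$ containing $\Gamma$ in its interior.

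We say that $\Gamma$ is \emph{$C^m$-realizable} if, for every window $B$ and every $\delta>0$, there are $\Lambda$ and real $\kappa_r$ such that
\begin{equation}\label{real}
\{\cP_\Lambda=0\}\cap B=\iota(\Gamma),\qquad \nabla\cP_\Lambda\neq0\ \text{ on }\iota(\Gamma),
\end{equation}
where $\iota$ is an embedding whose $C^m$ distance from the inclusion of $\Gamma$ is less than $\delta$.

We say that $\Gamma$ satisfies the \emph{edge condition} if each component can be cut at finitely many points, all having a vertical tangent and curvature $1$, into arcs along which $z_1$ is monotone (not necessarily strictly). Our main result is the following.

\begin{quote}
\textbf{Theorem 1.}
\begin{enumerate}
\item Every curve system is $C^1$-realizable.
\item For each integer $m\ge2$, a curve system is $C^m$-realizable if and only if it satisfies the edge condition.
\end{enumerate}
In both cases the realizing vector $\Lambda$ can be chosen paired.
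\end{quote}

\subsection{Asymptotic prediction of the wave field}

The next theorem transfers Theorem~1 to true DSI solutions. The profiles in it were found in Refs.~\cite{YY1,YY2}. We include a short proof to have error bounds on the window in our setting.

\begin{quote}
\textbf{Theorem 2.} Suppose that (\ref{real}) holds and that $t$ stays in a bounded interval. Under (\ref{scale}), the following hold as $R\to\infty$.
\begin{enumerate}
\item For $(z_1,z_2)\in B$ at distance $d$ from $\iota(\Gamma)$, we have $|A_\Lambda-\sqrt2|\le C/(1+Rd)$.
\item Let $(z_1^0,z_2^0)\in\iota(\Gamma)$ be non-exceptional. For $x=2R^2z_1^0$, $y=Rz_2^0+\hat y$ and bounded $\hat y$,
\[
A_\Lambda=\sqrt2\Big[1+\frac{4\ii t-1}{\hat y^2+4t^2+1/4}\Big]+O(R^{-1}).
\]
\item Let $(z_1^0,z_2^0)\in\iota(\Gamma)$ be exceptional. There is a real constant $x_0$ such that, for $x=2R^2z_1^0+x_0+\hat x$, $y=Rz_2^0+\hat y$ and bounded $\hat x,\hat y$, we have $A_\Lambda=\sqrt2\,\theta_1/\theta_0+O(R^{-1})$. Here
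\[
\theta_k=[(\hat y+\zeta_k)^2\pm\hat x]\,[(\hat y-\zeta_k)^2\pm\hat x]+\hat y^2-\zeta_k^2+\tfrac14,\qquad \zeta_k=k-2\ii t,
\]
with the sign given by Lemma~2.
\end{enumerate}
\end{quote}

Thus, for any curve system and any window, there is an exact rational DSI solution whose crest in that window is as close to the curve system as we wish. Away from the edges, this crest rises from the background to asymptotically three times the background amplitude at $t=0$, and then decays.

\section{Examples}

The rogue ring of Ref.~\cite{YY1} has $12\cP_\Lambda=z_2^4+12z_1^2-12z_2$. Its edges are at $z_2=3^{1/3}$, $z_1=\pm3^{2/3}/2$. There $\partial_{z_1}\cP_\Lambda=\pm3^{2/3}$ and $\partial_{z_2}^2\cP_\Lambda=3^{2/3}$, as Lemma~2 requires.

The ellipse $z_1^2/a^2+z_2^2/b^2=1$ has curvature $a/b^2$ at its edges. So every such ellipse is $C^1$-realizable, but it is $C^2$-realizable only if $a=b^2$. In particular, the only $C^2$-realizable circles have radius one. The ellipses with $a=b^2$ and $b=1,\dots,n$ together satisfy the edge condition, so DSI has nested rogue rings of every depth.

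Every nonempty compact set is a Hausdorff limit of unions of small disjoint circles. Hence any compact figure can be approximated in a window by a rogue crest. Open arcs crossing a given rectangle are obtained by closing them up outside it.

\section{Proof of Theorem 1}

From now on we write $(s,u)=(z_1,z_2)$ and $P=\cP_\Lambda$. A prime denotes $\partial_u$ and a dot denotes $d/ds$. A function $f$ is \emph{caloric} if $f_s=f''$. Each $\cS_n$ is caloric, and the heat polynomials $H_n=S_n(u,s,0,0,\dots)$ form a basis of the caloric polynomials.

We repeatedly use a consequence of the implicit function theorem. Suppose that the zeros of a function in $B$ lie in the interior of $B$ and that its gradient does not vanish on them. Then a $C^m$-small change of the function moves this zero set by a $C^m$-small embedding.

\subsection{The edge condition}

\emph{Proof of Lemma 2.} Let $C_j$ be the column $(\partial_u^j\cS_{n_i})_i$, and put
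\[
P^+=\det(C_0,\dots,C_{N-2},C_{N+1}),\qquad P^-=\det(C_0,\dots,C_{N-3},C_{N-1},C_N),
\]
with $P^-=0$ if $N=1$. Then $P'=\det(C_0,\dots,C_{N-2},C_N)$ and
\begin{equation}\label{Ppm}
P''=P^++P^-,\qquad P_s=P^+-P^- .
\end{equation}
Suppose that $P=P'=0$. If $C_0,\dots,C_{N-2}$ are dependent, then $P^+=0$. Otherwise $C_{N-1}$ and $C_N$ lie in their span, and $P^-=0$. So $P_s=\pm P''$. At a vertical tangent the curvature is $|P''/P_s|$, which proves the lemma.

Call a curve system \emph{strict} if its curvature is $1$ at all points with a vertical tangent. There are then finitely many such points, which we call \emph{edge points}. By Lemma~2, the curve $\iota(\Gamma)$ in (\ref{real}) is strict.

\emph{Necessity.} Suppose that $\iota_n(\Gamma)$ is strict and $\iota_n$ tends to the inclusion in $C^2$. Let $\theta$ be arclength on $\Gamma$, and let $s_n(\theta)$ be the first coordinate of $\iota_n$. At each zero of $\partial_\theta s_n$ we have $|\partial_\theta^2s_n|=|\partial_\theta\iota_n|^2$, which tends uniformly to $1$. The functions $\partial_\theta^2s_n$ are equicontinuous, so these zeros are separated by a distance independent of $n$. Along a subsequence they converge to finitely many points of $\Gamma$ with vertical tangent and curvature $1$. Between consecutive limit points, $s$ is locally a limit of functions that are all monotone in the same direction. So the edge condition holds.

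\emph{Reduction to strict systems.} Suppose that $\Gamma$ satisfies the edge condition. Its cut points are alternately nondegenerate maxima and minima of $s$. Choose a smooth function $\chi$ on $\Gamma$ that equals $1$ at these maxima and $-1$ at these minima, is flat at them, and has nonzero derivative elsewhere. Replacing $s$ by $s+\eta\chi$ with small $\eta>0$ gives strict systems that converge to $\Gamma$ in every $C^m$.

Now let $\Gamma$ be arbitrary. By Sard's theorem, after an arbitrarily small rotation the curvature is nonzero at every vertical tangent. Near such a point $(s_0,u_0)$ the curve is $s-s_0=\varphi(u)$, with $\varphi(u_0)=\varphi'(u_0)=0\ne\varphi''(u_0)$. Let $\psi$ be an increasing diffeomorphism of $\mathbb R$, equal to the identity outside $[-1,1]$, which fixes $0$ and has slope $1/|\varphi''(u_0)|$ there. Replace $\varphi$ by $\eta\psi(\varphi/\eta)$. This makes the curvature $1$, creates no new vertical tangent, and changes $\varphi$ by $O(\sqrt\eta)$ in $C^1$. So $\Gamma$ is a $C^1$ limit of strict systems.

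It remains to prove that \emph{a strict system $\Gamma$ is $C^m$-realizable with paired $\Lambda$ for every $m\ge2$.} Fix $\Gamma$, $m$ and $B$. Let $I$ be a compact interval whose interior contains the $s$-range of $B$.

\subsection{An algebraic model of the curve}

\begin{quote}
\textbf{Lemma 3.} There is a real polynomial $q(u,s)$, of even degree in $u$ and with constant positive leading coefficient, such that for $s\in I$ the following hold. Its real zeros form a strict system arbitrarily $C^m$-close to $\Gamma$, on which $\nabla q\ne0$, and its non-real roots in $u$ are simple.
\end{quote}

\emph{Proof.} By the Jordan curve theorem, $\Gamma$ is the zero set of a smooth function $h$ with $\nabla h\ne0$ on $\Gamma$ and $h=1$ for $|u|\ge L_0-1$, for some $L_0$. Approximate $h$ in $C^m$ on $\{s\in I,\ |u|\le L_0+1\}$ by a polynomial $q_0$. Let $(s_i,u_i)$ be the edge points of $\Gamma$, and put
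\[
q=q_0+(u/L_0)^{2n}+q_1+q_2(u)\prod_i(u-u_i)^3 .
\]
Here $q_2$ is a small real cubic. The polynomial $q_1$ has fixed degree and is chosen by interpolation so that $q$ and $h$ have the same second-order Taylor polynomials at the edge points. It is small when $q_0$ is close to $h$ and $n$ is large.

For large $n$, we have $q>0$ on $|u|\ge L_0-1$, while $q$ is $C^m$-close to $h$ on $|u|\le L_0-1$. The edge points and their curvatures are unchanged. No new ones appear, because the edge points are nondegenerate zeros of the map $(h,h')$.

For non-real $u$, the map $q_2\mapsto(q_2(u),q_2'(u))$ is an isomorphism from $\mathbb R^4$ to $\mathbb C^2$. The cubics for which $q$ has a non-real multiple root at some $s\in I$ therefore lie in a smooth image of the three-dimensional set $(\mathbb C\setminus\mathbb R)\times I$. This image has measure zero, and we choose $q_2$ outside it. $\square$

Let $U$ be a thin open complex rectangle around $I$, symmetric about the real axis, on whose closure the discriminant of $q$ vanishes only at the $s_i$. Put
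\[
\Delta_\vartheta=\{u\in\mathbb C:\ |\mathrm{Re}\,u-3\rho|+|\mathrm{Im}\,u|\le\vartheta\rho\}.
\]
We translate $u$ by $3\rho$, with $\rho$ large. Then all roots of $q$ lie in $\Delta_{1/3}$ for $s\in\overline U$, and $B$ lies in a strip $0<u<M$. Translations preserve caloric polynomials, and we undo this one in the last step.

\subsection{Steering the roots by an external field}

\begin{quote}
\textbf{Lemma 4.} There is a polynomial $G$ in $u$, with coefficients holomorphic in $U$ and real on the real axis, such that $W=qe^G$ satisfies $\log W=O(u^{m+3})$ at $u=0$, and every simple root $u=c(s)$ of $q$ satisfies
\begin{equation}\label{CM}
\ddot c=-4\,\partial_u^3\log\frac{W}{u-c}\,\Big|_{u=c}.
\end{equation}
\end{quote}

Written out, (\ref{CM}) is the Calogero--Moser system $\ddot c_i=-8\sum_{j\ne i}(c_i-c_j)^{-3}-4G'''(c_i,s)$. The point of the lemma is that, for a strict curve, the required external force stays regular when two particles collide.

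\emph{Proof.} On the smooth complex curve $Z=\{q=0\}\subset\mathbb C\times U$, away from the edge points, define
\[
\gamma=-\frac{\ddot c}{4}-\partial_u^3\log\frac{q}{u-c}\,\Big|_{u=c}.
\]
Near an edge point, $q$ is a nonvanishing holomorphic multiple of $s-\varphi(u)$, and $u$ is a local coordinate on $Z$. We have $\ddot c=-\varphi''/\varphi'^3$. Expanding $\log[(\varphi(u)-\varphi(c))/(u-c)]$ to third order gives
\[
4\gamma=-\frac{\Theta}{\varphi'^3}+\text{holomorphic},\qquad
\Theta=\varphi''^3-\varphi''-2\varphi'\varphi''\varphi'''+\varphi'^2\varphi^{(4)} .
\]
Differentiation gives
\[
\Theta'=(\varphi''^2-1)\varphi'''-2\varphi'\varphi'''^2+\varphi'^2\varphi^{(5)} .
\]
At the edge point $\varphi'=0$ and $\varphi''^2=1$. Hence $\Theta=\Theta'=0$ and $\Theta''=2\varphi''\varphi'''^2-2\varphi''\varphi'''^2=0$. So $\gamma$ is holomorphic on all of $Z$.

Every holomorphic function on $Z$ is the restriction of a polynomial in $u$ with coefficients holomorphic in $U$, namely its Lagrange interpolant at the roots of $q$. Indeed, divided differences stay bounded when two roots merge, so the singularities at the $s_i$ are removable.

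Let $T$ be the Taylor polynomial of $\log q$ at $u=0$ of degree $m+2$. Define $G_1=O(u^{m+3})$ by requiring $u^{-m}G_1'''$ to be the interpolant of $u^{-m}(\gamma+T''')$. Then $G=G_1-T$ satisfies $G'''=\gamma$ on $Z$, which is (\ref{CM}), and $\log q+G=O(u^{m+3})$. All steps respect complex conjugation. $\square$

\subsection{Representation as a Fredholm determinant}

Put
\[
\ell=W'/W,\qquad V=2\ell',\qquad \cL_V=\partial_s-\partial_u^2+\partial_v^2-V(u,s).
\]
We often suppress the argument $s$.

\begin{quote}
\textbf{Lemma 5.} There is a solution $F(u,v,s)$ of $\cL_0F=0$ that is entire in $(u,v)$, holomorphic for $s$ near $I$, real for real arguments, and divisible by $(u+v)^{m+2}$, such that the kernel $F_+=F\cdot\mathbf 1_{u+v>0}$ satisfies
\begin{equation}\label{Fred}
W(u,s)=\det(1+F_+)_{L^2(-M,u)},\qquad 0\le u\le M,\quad s\in I .
\end{equation}
\end{quote}

\emph{Proof.} For $\tilde V=V$ or $\tilde V=0$, define $\alpha_0=\ell$, $\beta_0=0$ and
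\begin{equation}\label{rec}
\begin{aligned}
2\alpha_{j+1}&=(-1)^j\beta_j'(0)-\alpha_j'+\int_0^u(\partial_s-V)\alpha_j\,du,\\
2\beta_{j+1}&=(-1)^j\alpha_j'(0)-\beta_j'+\int_0^u(\partial_s-\tilde V)\beta_j\,du .
\end{aligned}
\end{equation}
Consider the series
\begin{equation}\label{series}
\mathsf A=\sum_{j\ge0}\alpha_j\frac{(u-v)^j}{j!},\qquad
\mathsf B=\sum_{j\ge0}\beta_j\frac{(u+v)^j}{j!}.
\end{equation}
The appendix shows, using (\ref{CM}), that both converge locally uniformly for $u$ near $0$, all $v$, and $s$ near $I$. It also shows that for $\tilde V=0$ the series $\mathsf B$ converges for all $(u,v)$.

Differentiating (\ref{rec}) gives $\cL_V\mathsf A=\cL_{\tilde V}\mathsf B=0$. Evaluating (\ref{rec}) at $u=0$ and using $\ell(0)=0$ gives
\[
\beta_j=(-1)^j\alpha_j,\qquad \beta_j'+\beta_{j+1}=(-1)^j(\alpha_j'+\alpha_{j+1})\qquad\text{at }u=0 .
\]
So $\mathsf A$ and $\mathsf B$ have the same Cauchy data on $u=0$.

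First take $\tilde V=V$. Uniqueness for the holomorphic Cauchy problem gives $\mathsf A=\mathsf B$. Thus $K=-\mathsf A$ satisfies, near $u=v=0$,
\begin{equation}\label{K}
\cL_VK=0,\qquad K(u,u)=-\ell(u),\qquad K(u,-u)=0 .
\end{equation}
Next take $\tilde V=0$, and write $J=\mathsf A$ and $F=\mathsf B$. Since $\ell=O(u^{m+2})$, induction gives $\beta_j=0$ and $\alpha_j=O(u^{m+2-j})$ for $j\le m+1$. So $F$ is divisible by $(u+v)^{m+2}$.

To prove (\ref{Fred}), define near the origin, for $a=-u$ and for $a=-v$,
\[
E_a(u,v)=F(u,v)+\int_a^uK(u,w)F(w,v)\,dw .
\]
We claim that $\cL_VE_a=0$. Apply $\cL_V$ and integrate by parts in $w$. The integrals cancel because $\cL_VK=\cL_0F=0$. The upper limit contributes $-2F\frac{d}{du}K(u,u)=VF$, which cancels $\cL_VF=-VF$. The lower limit contributes
\[
(K_2-K_1)(u,-u)\,F(-u,v)\quad\text{if }a=-u,\qquad
K(u,-v)\,(F_2-F_1)(-v,v)\quad\text{if }a=-v,
\]
where subscripts denote derivatives in the first and second arguments. Both expressions vanish, because $K$ and $F$ vanish on the antidiagonal. This proves the claim.

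Since $K(0,0)=0$, the function $E_{-u}$ has the same Cauchy data on $u=0$ as $F$, and hence as $J$. So $E_{-u}=J$, and
\[
E_{-v}(u,u)=E_{-u}(u,u)=\ell(u),\qquad E_{-v}(u,-u)=0 .
\]
By (\ref{K}), $K+E_{-v}$ is annihilated by $\cL_V$ and vanishes on both lines $v=\pm u$. If it were nonzero, its lowest homogeneous part in $(u,v)$ would be a nonzero solution of the wave equation vanishing on both characteristics, which is impossible. Therefore, for small $u>0$ and $|v|\le u$,
\begin{equation}\label{GLM}
K(u,v)+F_+(u,v)+\int_{-u}^uK(u,w)F_+(w,v)\,dw=0 .
\end{equation}

Let $D(u,s)$ be the determinant in (\ref{Fred}). On $(-M,u)^2$ the kernel $F_+$ vanishes outside $(-u,u)^2$. The logarithmic derivative of a Fredholm determinant with respect to the upper endpoint is the kernel of $F_+(1+F_+)^{-1}$ at $(u,u)$. By (\ref{GLM}), this equals $-K(u,u)=\ell$ for small $u$. Since $D=W=1$ at $u=0$, we get $D=W$ for small $u\ge0$.

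Finally, $D$ is also the Fredholm determinant of the kernel $uF(ua,ub)\mathbf 1_{a+b>0}$ on $(-1,1)$. Because $F$ is entire, $D$ extends to an entire function of $u$. Hence $D=W$ on all of $[0,M]$, including across the zeros of $W$. $\square$

\subsection{Approximation by a Wronskian of caloric polynomials}

The kernel $F_+$ is a $C^{m+1}$ solution of $\cL_0F_+=0$. On $(-M,M)^2$ it vanishes near each point of the open sides $u=-M$ and $v=-M$, and near their common corner. Odd reflection in these two sides extends it to a solution on the convex set $(-3M,M)^2\times\operatorname{int}I$.

We use Malgrange's approximation theorem \cite[Theorem 7.3.6]{Hor}: on a convex open set, every smooth solution of a linear constant-coefficient equation is a locally $C^\infty$ limit of linear combinations of exponential-polynomial solutions. We apply it to a mollification of the extended kernel on a slightly smaller box. Exponential-polynomial solutions are entire. If $s,u,v$ are given weights $2,1,1$, the homogeneous parts of their Taylor series are polynomial solutions.

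Taking real parts and odd parts, we obtain real polynomial solutions $F^\sharp$, odd in $u+M$ and in $v+M$, that converge to the extended kernel in $C^m$ on compact sets. Rescale $(-M,u)$ to $(0,1)$. By Hadamard's inequality, the Fredholm determinant is an entire function on the Banach space of continuous kernels. So (\ref{Fred}) gives
\begin{equation}\label{conv}
\det(1+F^\sharp)_{L^2(-M,u)}\longrightarrow W\qquad\text{in }C^m(B).
\end{equation}

We now show that the left side is a Wronskian. A polynomial solution is determined by its value at $s=0$, so
\[
F^\sharp=\sum_{j=0}^{L-1}f_j(u,s)\,g_j(v,s),\qquad g_j=e^{-s\partial_v^2}\frac{(v+M)^j}{j!}.
\]
Here the $f_j$ are caloric polynomials, odd in $u+M$, and $f_j=0$ for even $j$. The determinant in (\ref{conv}) equals
\begin{equation}\label{gram}
\det_{i,j\ \rm odd}\Big(\delta_{ij}+\int_{-M}^uf_i(w,s)g_j(w,s)\,dw\Big).
\end{equation}
Choose caloric polynomials $h_i$ with $\partial_u^Lh_i=f_i$, and set
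\[
\Omega_{ij}(u,s)=\sum_{l=0}^{L-1}(-1)^l\,\partial_u^{L-1-l}h_i\;\partial_u^lg_j,\qquad 0\le i,j<L .
\]
The sums telescope under differentiation, which gives $\partial_u\Omega_{ij}=f_ig_j$ and $\partial_s\Omega_{ij}=f_i'g_j-f_ig_j'$.

The matrix $(\partial_u^lg_j)$ is unitriangular. Hence $\det\Omega=\pm\Wr(h_0,\dots,h_{L-1})$. For the same reason, by adding caloric polynomials of $u$-degree less than $L$ to the $h_i$, we can make $\Omega$ the identity at $(u,s)=(-M,0)$. The even rows of $\Omega$ are then constant unit rows. For odd $i$ and $j$, $\partial_s\Omega_{ij}$ vanishes on $u=-M$, so $\Omega_{ij}$ is the entry in (\ref{gram}). Thus (\ref{gram}) equals $\det\Omega$.

We have shown that $\Gamma$ is a $C^m$ limit of regular zero sets, in $B$, of Wronskians of real caloric polynomials.

\subsection{Passage to the polynomials $\cP_\Lambda$}

We undo the translation and relabel the polynomials just found as $h_1,\dots,h_L$. They are independent of each other, whereas the rows of (\ref{P}) share the parameters $\kappa_r$ and must come in pairs. Two further limits remove these differences.

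First, let $\mu_i=i\mu$ for $i=1,\dots,L$, and put $e_i=\exp(\mu_iu+\mu_i^2s)$ and $\tilde h_i=e_i+\eta h_i$. Since $\tilde h_i'-\mu_i\tilde h_i=\eta(h_i'-\mu_ih_i)$, we have
\[
\lim_{\eta\to0}\eta^{-L}\Wr(\tilde h_1',\tilde h_1,\dots,\tilde h_L',\tilde h_L)
=\pm\Wr(e_1,\dots,e_L)\,\Wr(\mathcal D_1h_1,\dots,\mathcal D_Lh_L),
\]
where $\mathcal D_i=(\partial_u-\mu_i)\prod_l(\partial_u-\mu_l)$. The first factor on the right never vanishes. As $\mu\to\infty$, a constant multiple of the second tends to $\Wr(h_1,\dots,h_L)$.

We choose $\mu$ large, then $\eta$ small, and then truncate the series $e_i=\sum_n\mu_i^nH_n$ at high order. This gives real polynomials $\hat h_i=\sum_{n=0}^dc_{i,n}H_n$ such that the zero set of $\Wr(\hat h_1',\hat h_1,\dots,\hat h_L',\hat h_L)$ in $B$ is regular and as $C^m$-close to $\Gamma$ as we wish.

Second, write
\[
\exp\Big(\sum_{r\ge3}\kappa_r\epsilon^r\Big)=\sum_{n\ge0}b_n\epsilon^n,\qquad\text{so that}\qquad \cS_n=\sum_{l=0}^nb_{n-l}H_l .
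\]
Taking the logarithm shows that every real sequence with $b_0=1$ and $b_1=b_2=0$ arises from real $\kappa_r$. Put $l_i=2i(d+1)+1$. For a large number $X$, choose
\[
b_{l_i-n}=X^i\,c_{i,n}\qquad(1\le i\le L,\ 0\le n\le d),
\]
and set all other $b_n$ with $n\ge1$ to zero. These blocks of indices are disjoint and lie above $2$. Then $X^{-i}\cS_{l_i}=\hat h_i+O(1/X)$ coefficientwise, and $\cS_{l_i-1}=\cS_{l_i}'$. For the paired vector $\Lambda=(l_1-1,l_1,\dots,l_L-1,l_L)$ we obtain
\[
X^{-L(L+1)}\cP_\Lambda\longrightarrow\Wr(\hat h_1',\hat h_1,\dots,\hat h_L',\hat h_L)\qquad(X\to\infty).
\]
So (\ref{real}) holds for large $X$, and Theorem~1 is proved.

\section{Proof of Theorem 2}

As in Ref.~\cite{YY1}, we expand (\ref{tau}) by the Cauchy--Binet formula:
\[
\tau_k=\sum_{0\le\nu_1<\dots<\nu_N}4^{-\sum_j\nu_j}D_\nu(\boldsymbol x^+)D_\nu(\boldsymbol x^-),\qquad
D_\nu(\boldsymbol x)=\det\big(S_{n_i-\nu_j}[\boldsymbol x+\nu_j\boldsymbol\sigma]\big).
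\]
Put $n=\sum_i(n_i-i+1)$ and $|\nu|=\sum_j(\nu_j-j+1)$. Since $\sigma_1=0$, uniformly on $B$ we have
\[
\big(R^{-r}(x_r^\pm+\nu_j\sigma_r)\big)_r=\Big(u\pm\frac{\zeta_k}{R},\,s,\,\kappa_3,\,\kappa_4,\dots\Big)+\frac1{R^2}\Big(0,\,\nu_j\sigma_2,\,\frac u6,\,\frac s{12},\,0,\dots\Big)+O(R^{-3}).
\]
By homogeneity, $R^{2-n}D_\nu(\boldsymbol x^\pm)=\Phi(\pm\zeta_k)+O(R^{-1})$ for $|\nu|=0$, where
\[
\Phi(\zeta)=R^2P+RP'\zeta+\tfrac12P''\zeta^2+E(s,u)
\]
and $E$ is a real polynomial independent of $R$, $k$ and $t$. With the same error, $R^{2-n}D_\nu$ equals $\Phi_\zeta(\pm\zeta_k)$ for $|\nu|=1$, equals $P^+$ or $P^-$ for $|\nu|=2$, and vanishes for $|\nu|\ge3$. Define
\[
\boldsymbol w(\zeta)=\big(\Phi(\zeta),\ \tfrac12\Phi_\zeta(\zeta),\ \tfrac14P^+,\ \tfrac14P^-\big).
\]
Because $\Phi_{\zeta\zeta}=P^++P^-$, the norms $|\boldsymbol w(\zeta)|$ and $|\boldsymbol w(0)|$ are comparable for bounded $\zeta$. They are also bounded below on $B$ for large $R$. Otherwise (\ref{Ppm}) and compactness would give a point with $P=P'=P_s=0$. Since $\boldsymbol w(-\zeta_0)=\boldsymbol w(\zeta_0)^*$, it follows that
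\begin{equation}\label{unif}
A_\Lambda=\sqrt2\,\frac{\boldsymbol w(\zeta_1)\cdot\boldsymbol w(-\zeta_1)}{|\boldsymbol w(\zeta_0)|^2}+O(R^{-1})
\end{equation}
uniformly on $B$, where the dot product is bilinear. In particular, $A_\Lambda$ is bounded.

On $B$ we have $|P|\ge cd$ for some $c>0$. Hence $|\boldsymbol w(0)|\ge cR^2d-C$, while $\boldsymbol w(\zeta)-\boldsymbol w(0)=O(R)$. This gives part~1.

In part~2, $\boldsymbol w(\zeta)=RP'\,(\hat y+\zeta,\frac12,0,0)+O(1)$. In part~3, take $x_0=-2E/P_s$ at the exceptional point. By Lemma~2, up to the order of the last two entries,
\[
\boldsymbol w(\zeta)=\tfrac12P''\big((\hat y+\zeta)^2\pm\hat x,\ \hat y+\zeta,\ \tfrac12,\ 0\big)+O(R^{-1}).
\]
Inserting these two expressions into (\ref{unif}) proves the theorem.

\section{Root curves are never empty}

Section III of Ref.~\cite{YY2} raises the possibility that $\cP_\Lambda$ has no real zeros. This happens only for $\Lambda=(0,1,\dots,N-1)$, where $\cP_\Lambda=1$ and the solution is the constant background.

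\begin{quote}
\textbf{Theorem 3.} If $\Lambda\ne(0,1,\dots,N-1)$, then $\cP_\Lambda$ has a real zero for every choice of real $\kappa_r$.
\end{quote}

\emph{Proof.} The polynomial $P$ is a Schur function of weight $n\ge1$, so $P=c\,u^n+O(u^{n-2})$ with a constant $c>0$. Suppose that $P$ has no real zeros, and put $\phi=\log(P/c)$. Schur functions satisfy the bilinear KP equation \cite{MJD}, which here reads
\[
\phi_{uuuu}+6\phi_{uu}^2+3\phi_{ss}-4\,\partial_u(P_{\kappa_3}/P)=0 .
\]
Both $\phi_{uuu}$ and $P_{\kappa_3}/P$ vanish as $|u|\to\infty$. Integration over $u\in\mathbb R$ therefore gives $\int\phi_{ss}\,du=-2\int\phi_{uu}^2\,du<0$.

Let $c_j(s)$ be the roots of $P$ in $u$. Integrating over each conjugate pair of factors gives
\[
Y(s):=\pi\sum_{j=1}^n|\mathrm{Im}\,c_j(s)|=\pi n+\int_{\mathbb R}\Big[\phi-\frac n2\log(1+u^2)\Big]du .
\]
We may differentiate twice under the integral, because $\phi_s$ and $\phi_{ss}$ are $O(u^{-2})$ locally uniformly in $s$. So $Y$ is positive and strictly concave on the whole real line, which is impossible. $\square$

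The zeros may all be isolated, as an example in Ref.~\cite{YY2} shows.

\section{Conclusions and discussions}

We have characterized the closed shapes that DSI rogue curves can approximate. There is no restriction on their topology, position or tangent directions. At the level of curvature there is exactly one restriction, the edge condition, and no further one appears at any higher order. In physical coordinates, the edge condition says that the critical curve turns around along the parabola $x-x_e=\mp(y-y_e)^2$ to second order. This is the crest of the second-order rational solution in Theorem~2.

Two questions remain open. First, the window can be arbitrarily large, but the rogue wave may have further crests outside it. We do not know when these can be removed. Second, our construction gives no useful bound on $\Lambda$. It would be interesting to find the smallest order that produces a given shape with a given accuracy.

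\section*{Appendix}

We prove that the recursion (\ref{rec}) is well defined and that the series (\ref{series}) converge as stated.

\emph{Poles.} We claim that $q\alpha_j$ and $q\beta_j$ are holomorphic on $\mathbb C\times U$. The calculation at simple roots is Krichever's \cite[Lemma 2.2]{K05}. Let $c(s)$ be a simple root and put $z=u-c$. Then $V=-2z^{-2}+V_0+V_1z+\cdots$, and (\ref{CM}) says that $\ddot c=-2V_1$. Suppose that
\[
\alpha_j=\frac{\xi_{-1}}z+\xi_0+\xi_1z+\cdots,\qquad \mathcal N(\alpha_j):=\dot\xi_{-1}+2\xi_1-V_0\xi_{-1}=0 .
\]
This holds for $\alpha_0=\ell$, where $\xi_{-1}=1$ and $2\xi_1=V_0$. Then
\[
2\alpha_{j+1}'=(\partial_s-\partial_u^2-V)\alpha_j=\frac{\dot c\,\xi_{-1}+2\xi_0}{z^2}+\frac{\mathcal N(\alpha_j)}z+\big(\dot\xi_0-\dot c\,\xi_1-V_0\xi_0-V_1\xi_{-1}\big)+O(z).
\]
There is no residue, so $\alpha_{j+1}$ is single-valued with at most a simple pole. Reading off its coefficients gives
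\[
\mathcal N(\alpha_{j+1})=-\tfrac12\dot c\,\mathcal N(\alpha_j)-\tfrac12\xi_{-1}(\ddot c+2V_1)=0 .
\]
Thus $q\alpha_{j+1}$ is entire in $u$ whenever $s$ is not one of the $s_i$. For $u\notin\Delta_{1/3}$, formula (\ref{rec}) is holomorphic for all $s\in U$, and it is single-valued by continuity. Cauchy's formula on large circles then extends $q\alpha_{j+1}$ holomorphically across $s=s_i$. The same argument applies to $\beta_j$ when $\tilde V=V$. When $\tilde V=0$, each $\beta_j$ is a polynomial in $u$.

\emph{Integration paths.} Let $\omega(u)=\max(|\mathrm{Re}\,u|,|\mathrm{Im}\,u|)$. On $\Delta_1$ we have $\omega=\mathrm{Re}\,u$. Every $u\notin\operatorname{int}\Delta_1$ can be reached from $0$ by a path that avoids $\operatorname{int}\Delta_1$ and along which $\omega$ increases at rate at least $1/\sqrt2$. If $\mathrm{Re}\,u\le|\mathrm{Im}\,u|$, use the straight segment. Otherwise follow the ray of argument $\pm\pi/4$ on the side of $u$, and then a segment of slope $\mp1$. Along these paths,
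\begin{equation}\label{path}
\int_0^ue^{\lambda\omega}\,|du|\le\frac{\sqrt2}\lambda\,e^{\lambda\omega(u)}\qquad(\lambda>0).
\end{equation}

\emph{Growth.} Choose $d_0>0$ such that the closed $2d_0$-neighborhood of $I$ lies in $U$. Fix $r\ge5\rho$ and a large integer $j$, and put $\lambda=j/r$. For $0\le i\le j$ define
\[
\|f\|_i=\sup\Big\{|f|e^{-\lambda\omega(u)}:\ u\notin\operatorname{int}\Delta_1,\ \ \omega(u)\le2r-\frac i\lambda,\ \ \operatorname{dist}(s,I)\le2d_0-\frac{id_0}j\Big\}.
\]
Suppose that $qf$ is holomorphic. The maximum principle for $qfe^{-\lambda u}$ on $\Delta_1$ gives $|f|e^{-\lambda\omega}\le C\|f\|_i$ on $\Delta_1\setminus\Delta_{1/2}$. The constant $C\ge1$ does not depend on $r$ or $j$.

For large $j$, discs of radius $1/\lambda$ centered outside $\operatorname{int}\Delta_1$ avoid $\Delta_{1/2}$. Cauchy's estimates in $u$ and $s$, together with (\ref{path}), give
\[
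\|f'\|_{i+1}\le eC\lambda\|f\|_i,\qquad
\Big\|\int_0^u(\partial_s-V)f\,du\Big\|_{i+1}\le\frac{\sqrt2}\lambda\Big(\frac j{d_0}+C_r\Big)\|f\|_i ,
\]
where $C_r$ denotes constants that depend on $r$ but not on $j$. The first bound also controls $|f'(0)|$. The second also holds with $V$ replaced by $0$, and its factor stays bounded as $j\to\infty$.

Hence, for $j\ge j_0(r)$, each step of (\ref{rec}) multiplies $\max(\|\alpha_i\|_i,\|\beta_i\|_i)$ by at most $C_1j/r$, with $C_1$ independent of $r$. After $j$ steps, using $e^{\lambda r}=e^j$ and $j^j\le e^jj!$, we obtain
\[
|\alpha_j|+|\beta_j|\le C_r\,j!\,\Big(\frac{e^2C_1}r\Big)^j
\]
for $\omega(u)\le r$, $u\notin\operatorname{int}\Delta_1$ and $\operatorname{dist}(s,I)\le d_0$. When $\tilde V=0$, the maximum principle extends the bound on $\beta_j$ to $\Delta_1$. Since $r$ can be taken arbitrarily large, the convergence statements follow.

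\end{document}
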